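\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Denjoy-Wolff on every stable Fatou component of a uniformly quasiregular map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every parabolic basin of a uniformly quasiregular map of $\Sp^n$ the iterates converge locally uniformly to a single boundary fixed point. This settles, in all dimensions, a problem left open by Hinkkanen, Martin and Mayer, and it removes all geometric hypotheses from a recent theorem of Fletcher. The result is local: it holds on any invariant domain, provided that the map is uniformly quasiregular near the accumulation set of an orbit. We construct a Fatou coordinate with values in $\R^n$ and study the rescaled limits of the model map. If these limits have small dimension, convergence follows from a removability argument. Otherwise a rotation persists through all scales, which forces $n=3$ and again gives convergence.
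\end{abstract}

\maketitle

\section{Introduction}

On an invariant Fatou component of a rational map, other than a rotation domain, the iterates converge to a single fixed point. When orbits tend to the boundary, this version of the Denjoy-Wolff Theorem rests on the identity theorem: an orbit accumulates on a continuum of fixed points, and such a continuum must be a point. No such principle is known for uniformly quasiregular maps in dimension $n\geq 3$.

Hinkkanen, Martin and Mayer \cite[Proposition 4.9]{HMM} divided the stable Fatou components of these maps into attracting basins, rotation domains and parabolic basins. They left open whether the iterates on a parabolic basin can have more than one limit point. Fletcher and Macclure \cite{FM20} proved a Denjoy-Wolff Theorem for proper surjective self-maps of the ball in $\R^3$. Fletcher \cite[Theorems 1.2 and 1.4]{Fle26} then proved one for all uniformly quasiregular self-maps of the ball in $\R^n$, and for stable components that are uniform domains with uniformly perfect boundary. His proof uses Gromov hyperbolicity, and so depends on the shape of the domain. We show that no assumption on the component is needed.

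\begin{theorem}[Denjoy-Wolff Theorem]\label{thm:main}
Let $n\geq 2$, let $f:\Sp^n\to\Sp^n$ be uniformly quasiregular of degree at least $2$, and let $U$ be a component of the Fatou set with $f(U)\subset U$. Then either $U$ is a rotation domain, or $f^k\to w$ locally uniformly on $U$ for a fixed point $w\in\ol U$. In particular, the iterates on a parabolic basin have exactly one limit point.
\end{theorem}

This follows from a local statement. For an open set $\Omega\subset\Sp^n$, a nowhere locally constant map $f:\Omega\to\Sp^n$ is \emph{local uniformly $K$-quasiregular} if each iterate is $K$-quasiregular on the open set where it is defined.

\begin{theorem}\label{thm:local}
Let $n\geq3$, let $f:\Omega\to\Sp^n$ be local uniformly $K$-quasiregular, and let $U\subset\Omega$ be a domain with $f(U)\subset U$. Suppose that $\diam f^k(S)\to0$ for every compact $S\subset U$, and that some orbit in $U$ is relatively compact in $\Omega$. Then $f^k$ converges locally uniformly on $U$ to a fixed point of $f$.
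\end{theorem}

Along the way we obtain Fatou coordinates. Mayer \cite{May93} found parabolic uniformly quasiconformal maps that are not quasiconformally conjugate to M\"obius maps, and \cite{HMM} shows that the Leau-Fatou linearization fails in higher dimensions. It survives if such maps are allowed as models.

\begin{theorem}[Fatou coordinate]\label{thm:fatou}
Let $n\geq 3$ and let $U$ be a parabolic basin of a map $f$ as in Theorem \ref{thm:main}. There are a uniformly quasiconformal homeomorphism $g$ of $\R^n$, generating a free and properly discontinuous action of $\Z$, and a surjective quasiregular map $\Phi:U\to\R^n$ with $\Phi\circ f=g\circ\Phi$.
\end{theorem}

For self-maps that do not extend past the boundary, some condition on the domain is necessary. The last section of proofs gives an example, and extends the convergence statement of \cite[Theorem 1.2]{Fle26} from the ball to a class of domains that need not be Gromov hyperbolic.

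Section 2 recalls the tools we use. Section 3 constructs $g$ and $\Phi$, and Section 4 studies the rescaled limits of the group generated by $g$. Section 5 proves convergence when all these limits have dimension at most $n-2$, and Section 6 treats the remaining case. Section 7 assembles the proofs of the theorems. Section 8 concerns self-maps, and Section 9 lists open questions.

\section{Preliminaries}

\subsection{Quasiconformal maps}

All quasiconformal maps are sense-preserving. We use the following standard facts; see \cite{Rickman,Vai71,Vai81,Vai85}.

\begin{enumerate}[(Q1)]
\item A $K$-quasiconformal embedding $\phi:B(z,2s)\to\R^n$ is quasisymmetric on $\ol B(z,s)$, and $\phi(B(z,s))$ contains the ball about $\phi(z)$ of radius $c\diam\phi(B(z,s))$. The constants depend only on $n$ and $K$.
\item Consider $K$-quasiconformal embeddings into $\R^n$ of domains that exhaust a domain $G$. If the images of two points of $G$ stay bounded and apart, then a subsequence converges locally uniformly to a $K$-quasiconformal embedding of $G$.
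\item A $K$-quasiconformal homeomorphism of $\Sp^n$ takes small cross-ratios to small cross-ratios, quantitatively.
\end{enumerate}

We say that $b$ \emph{contracts} a ball $B$ if $b(\ol B)\subset B$. If the iterates of $b$ are also uniformly quasiconformal, then they converge on $B$ to a constant, because the rings $b^\nu(B\setminus b(\ol B))$ are disjoint and nested, with moduli bounded below. By (Q1) there is $C_0=C_0(n,K)\geq2$ with the following property. If $b$ is $K$-quasiconformal on $B(z,2s)$, if $|b(z)-z|\leq s$, and if $b^{-1}$ does not contract $B(z,s)$, then
\begin{equation}\label{eq:C0}
b(\ol B(z,s))\subset B(z,C_0s).
\end{equation}

\subsection{Transformation groups}

Groups of homeomorphisms of $\R^n$ carry the topology of locally uniform convergence. Put $\|b\|=\max_{|x|\leq1}|b(x)-x|$.

\begin{enumerate}[(T1)]
\item (Martin \cite{Mar99}.) A locally compact group of quasiconformal homeomorphisms of $\R^n$ is a Lie group.
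\item (Newman's theorem in local form; see \cite{Dre69} and \cite[Section III.9]{Bre72}.) There is $c_0=c_0(n)>0$ such that every non-trivial compact Lie group of homeomorphisms of $\R^n$ has an element with $\|b\|>2c_0$.
\item (Smith theory; see \cite[Chapters V and XIII]{Bor60}.) Let $E$ be a group of sense-preserving homeomorphisms of $\R^n$. If $E$ is a torus, then $\Fix(E)$ is a non-empty acyclic orientable cohomology manifold over $\Z$, of dimension at most $n-2\dim E$. If $E$ has prime order $p$, the same holds over $\Z_p$, with dimension at most $n-2$. If $E\cong\Z_p^2$, then Borel's formula holds, with $E'$ running over the subgroups of order $p$:
\[ n-\dim\Fix(E)=\sum_{E'}\big(\dim\Fix(E')-\dim\Fix(E)\big). \]
\end{enumerate}

Recall that a closed subset $X$ of a connected $r$-dimensional cohomology manifold has $H^q_c(X)=0$ for $q>r$, and also for $q=r$ unless $X$ is the whole space.

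\begin{lemma}\label{lem:smith}
Let $n\geq3$ and let $E$ be a compact abelian Lie group of sense-preserving homeomorphisms of $\R^n$ with $\dim E\geq1$. Suppose that $X\subset\Fix(E)$ is closed and $H_1(\R^n\setminus X)\neq0$. Then $E$ is a circle, $X=\Fix(E)$, and $E$ acts freely on the connected set $\R^n\setminus X$. Moreover $H_1(\R^n\setminus X)\cong\Z$ is generated by any non-trivial orbit.
\end{lemma}

\begin{proof}
By Alexander duality $H^{n-2}_c(X)\neq0$. By (T3), the identity component of $E$ is therefore a circle whose fixed set is $X$, and $\R^n\setminus X$ has the homology of a circle. By (T3) again, every subgroup of prime order has fixed set $X$. So the action off $X$ is free, and Borel's formula excludes subgroups $\Z_p^2$. Hence $E$ is connected.

If an orbit did not generate $H_1(\R^n\setminus X)$, it would vanish modulo some prime $p$. The Gysin sequence would then give the finite-dimensional space $(\R^n\setminus X)/E$ non-zero $\Z_p$-cohomology in infinitely many degrees.
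\end{proof}

\section{The Fatou coordinate}

In Sections 3 to 6 we assume the hypotheses of Theorem \ref{thm:local}. All orbits in $U$ have the same accumulation set $\Lambda\subset\Omega$. Consecutive points of an orbit approach each other, so $\Lambda$ is a continuum of fixed points. We must show that it is a point.

Call $p\in\Lambda$ a \emph{sink} if, for some $i\geq1$, $f^{i\nu}\to p$ uniformly near $p$ as $\nu\to\infty$. In that case $\Lambda$ is finite, hence a point. Points of $\Lambda\cap U$ are sinks, and so are branch points in $\Lambda$, by \cite[Lemma 4.1]{HMM}. \emph{We assume from now on that there is no sink.}

Then $f$ is injective on $\Lambda$ and locally injective at each of its points, so it is injective on an open neighbourhood $N$ of $\Lambda$. After a M\"obius change of coordinates, $N$ is bounded in $\R^n$. For $i\geq0$ we now say that $f^i$ is \emph{defined} at $y$ if $y,f(y),\dots,f^i(y)\in N$, and we let $f^{-i}$ be its inverse. These maps are $K$-quasiconformal on the components of their open domains.

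\begin{lemma}\label{lem:nc}
Let $(y_l)_{l\geq0}$ be an orbit in $N$ with accumulation set $\Lambda$, and let $i\neq0$. Suppose that the maps $f^\nu$, $|\nu|\leq|i|$, are defined on $B(y_l,2s)$ and omit $y_0$ there. Then $f^i$ does not contract $B(y_l,s)$. If also $|f^i(y_l)-y_l|\leq s$, then $f^i(\ol B(y_l,s))\subset B(y_l,C_0s)$.
\end{lemma}

\begin{proof}
A contraction with $i>0$ would produce a sink. After a contraction with $i<0$, all negative iterates of $y_l$ would differ from $y_0$, whereas $f^{-l}(y_l)=y_0$. The last claim follows from \eqref{eq:C0}.
\end{proof}

By passing to a high iterate, we find an orbit $x_k=f^k(x_0)$ and a domain $V_0\Subset U$, containing $x_0,x_1,x_2$, on which all $f^k$ with $k\geq0$ are defined. Put $\delta_k=|x_{k+1}-x_k|>0$. Since $x_0\notin\Lambda$, a small ball $B_0$ about $x_0$ is disjoint from its forward images, and by injectivity these images are pairwise disjoint. By (Q2), $\delta_{k+1}$ is comparable to $\delta_k$, and $f^k(B_0)\supset B(x_k,c\delta_k)$. Comparing volumes gives
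\begin{equation}\label{eq:sum}
\sum_k\delta_k^n<\infty .
\end{equation}

Let $V$ be the component containing $V_0$ of the interior of the set where all $f^k$, $k\geq0$, are defined. Then $f(V)\subset V$. Following the rescaling method of Pommerenke \cite{Pom79}, put $T_k(z)=x_k+\delta_kz$. By (Q2) there is a subsequence, fixed for the rest of this section, along which
\[ T_k^{-1}fT_k\to g\ \text{ on }\R^n,\qquad T_k^{-1}f^k\to\Phi\ \text{ on }V. \]
Here $\Phi$ is a $K$-quasiconformal embedding, $\Phi(x_0)=0$, $|g(0)|=1$ and $\Phi f=g\Phi$. The group $\Gamma=\langle g\rangle$ consists of $K$-quasiconformal homeomorphisms of $\R^n$.

No element of $\Gamma$ contracts a ball. Otherwise, by quasisymmetry, a power of it would contract a ball centred at $0$, contrary to Lemma \ref{lem:nc}. So \eqref{eq:C0} applies to all of $\Gamma$, and the elements that move $0$ by a bounded amount form a relatively compact family. The open set $\Phi(B_0)$ is disjoint from its images. Hence $\Gamma\cong\Z$ acts properly discontinuously, and therefore freely.

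The next lemma is what makes the Fatou coordinate fill out all of $\R^n$.

\begin{lemma}\label{lem:drift}
For every $R\geq1$ we have $B(x_k,R\delta_k)\subset V$ for all large $k$ in the subsequence.
\end{lemma}

\begin{proof}
\emph{Step 1: wandering balls are small.} We claim that for each $\beta\in(0,1)$ there are $L,T,s_*$ such that the following holds for large $l$. If $T\delta_l\leq s\leq s_*$ and $|y-x_l|\leq s$, then $B'=B(y,\beta s)$ meets one of $f(B'),\dots,f^L(B')$.

Given any $L$, choose $T$ with $|x_{l+i}-x_l|\leq T\delta_l$ for $|i|\leq L$. Choose $s_*$ so small that Lemma \ref{lem:nc} applies to these $f^i$ at radii up to $2C_0s_*$. Then $f^i(B(x_l,2s))\subset B(x_l,2C_0s)$ and $f^i(B(x_l,C_0s))\supset B(x_l,s)$. By (Q1), each $f^i(B')$ has volume at least $c(\beta)s^n$, where $c(\beta)$ does not depend on $L$. For large $L$ two of these sets meet, and the claim follows by injectivity.

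\emph{Step 2: one more iterate.} Take $\beta=c(2^{1/n}-1)$, with $c\leq 1$ as in (Q1). Since $g$ has no periodic points, there is $\epsilon_0>0$ such that, for large $k$, every ball in $B(x_k,2R\delta_k)$ of radius at most $\epsilon_0\delta_k$ is disjoint from its first $L$ images.

Suppose that $F=f^j$ is defined on $B(x_k,t\delta_k)$, where $R\leq t\leq2R$, and put $l=k+j$. Let $|z-x_k|\leq(t-\epsilon)\delta_k$ with $0<\epsilon<1$. Join $x_k$ to $z$ by points $x_k=z_0,\dots,z_p=z$ such that each ball $W_q=B(z_q,|z_{q+1}-z_q|)$ has radius at most $\epsilon_0\delta_k$ and has its double in $B(x_k,t\delta_k)$. We can take $p\leq C(R,\epsilon_0)+\log_2(1/\epsilon)$.

By injectivity, $F(W_q)$ is disjoint from its first $L$ images. It contains the ball about $F(z_q)$ of radius $c|F(z_{q+1})-F(z_q)|$. Put $s_q=\max\{T\delta_l,|F(z_q)-x_l|\}$. Step 1 gives $s_{q+1}\leq2^{1/n}s_q$ as long as $s_q\leq s_*$. Since $s_0=T\delta_l$ and $2^{p/n}\leq C'\epsilon^{-1/n}$, we obtain $s_p\leq s_*$ for $\epsilon=C''\delta_l^n$, where $C''$ is independent of $k$ and $j$. Thus $f^{j+1}$ is defined on $B(x_k,(t-C''\delta_{k+j}^n)\delta_k)$.

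Now start from $j=0$ and $t=2R$. By \eqref{eq:sum}, the total loss of radius is less than $R$ when $k$ is large.
\end{proof}

\begin{proposition}\label{prop:psi}
Every compact set is mapped into $\Phi(V)$ by all large powers of $g$. The map $\Phi^{-1}$ extends to an injective map $\Psi:P\to N$, which is $K^3$-quasiconformal on each component of an open set $P\subset\R^n$, with the following properties.
\begin{enumerate}[(a)]
\item $g(P)\subset P$ and $\Psi g=f\Psi$. In particular $\Psi$ omits $\Lambda$.
\item $\Psi(g^k(0))=x_k$, and $\diam\Psi(g^k(S))\to0$ for every compact $S\subset\R^n$.
\item Put $h(z)=\inf_{j\geq0}\dist(\Psi g^j(z),\partial N)$ on $P$, and $h=0$ elsewhere. Then $\{h\geq\eta\}$ is closed in $\R^n$ for every $\eta>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:drift}, the maps $g^{-k}\Phi T_k$ are $K^2$-quasiconformal on balls about $0$ whose radii tend to infinity. They fix $0$ and send a unit vector to $g(0)$. So their images exhaust $\R^n$. Since $g(\Phi(V))\subset\Phi(V)$, the first claim follows.

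Let $P$ be the set of $z$ for which $\Psi(z)=f^{-j}\Phi^{-1}g^j(z)$ is defined for one, and hence for every, large $j$. Injectivity and (a) are immediate, and (b) follows from (Q2) on $V$.

For (c), let $z_\nu\to z$ with $h(z_\nu)\geq\eta$, and fix $J$ with $g^J(z)\in\Phi(V)$. Along a subsequence, the points $\Psi g^j(z_\nu)$, $0\leq j\leq J$, converge to an orbit segment in $N$ that ends at $\Phi^{-1}g^J(z)$. Hence $z\in P$, and $h(z)\geq\eta$ by continuity.
\end{proof}

\section{Limit groups}

By \eqref{eq:C0}, $\Gamma$ has the following equicontinuity property.

\begin{enumerate}[(E)]
\item For each $R$, consider the maps $x\mapsto(b(z+sx)-z)/s$, where $z\in\R^n$, $s>0$, and $b\in\Gamma$ maps some point of $B(z,Rs)$ into $B(z,Rs)$. They form a relatively compact family of homeomorphisms.
\end{enumerate}

Let $S_k(x)=z_k+s_kx$ and $\Gamma_k=S_k^{-1}\Gamma S_k$. By (E), a subsequence of $(\Gamma_k)$ converges to a closed abelian group $\G$ of $K$-quasiconformal homeomorphisms. That is, each element of $\G$ is a limit of elements $b_k\in\Gamma_k$, and all subsequential limits of such sequences lie in $\G$. We call $\G$ a \emph{limit group}. It acts properly, so by (T1) it is a Lie group, and its orbits are closed topological submanifolds. If $y_k\to y$, then $\Gamma_k(y_k)\to\G(y)$. The class of limit groups is sequentially compact and is invariant under translations and dilations.

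Put $\sigma_\G(y)=\min_{b\in\G}|b(y)|$ and $\sigma_k=\sigma_{\Gamma_k}$. Then $\sigma_k\to\sigma_\G$ locally uniformly. The manifold $\R^n/\Gamma_k$ has the homotopy type of a circle, so it is not compact. Hence for each $t>0$ there is $y$ with $|y|=\sigma_k(y)=t$. It follows that $\sigma_\G$ is unbounded.

We call $\Gamma$ \emph{thin} if all its limit groups have dimension at most $n-2$. A limit group $\G$ is \emph{flat} if $\G\cong\R^{n-1}$. It is \emph{axial} if it contains a circle whose fixed set is an orbit both of $\G$ and of a closed subgroup isomorphic to $\R^{n-2}$.

\begin{lemma}\label{lem:types}
A limit group of dimension at least $n-1$ is flat or axial.
\end{lemma}

\begin{proof}
Write the identity component as $\R^a\times E$, with $E$ a torus. The factor $\R^a$ acts freely and properly on $\Fix(E)$, so $a\leq n-2\dim E$ by (T3). If $E$ is non-trivial, it follows that $\dim E=1$, that $a=n-2$, and that $\Fix(E)$ is a single orbit of $\R^a$. As $\Fix(E)$ is $\G$-invariant, $\G$ is axial.

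Suppose that $E$ is trivial. The group $\G$ contains no closed copy of $\Z^n$, since that would act cocompactly and make $\sigma_\G$ bounded. It has no element of prime order, since $\R^{n-1}$ would act freely and properly on the fixed set of that element. So $\G\cong\R^{n-1}$.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $\Gamma_k\to\G$, and suppose that $Y=\G(0)$ is an orbit of a closed subgroup $H\cong\R^d$, where $1\leq d\leq n-1$. Let $\gamma$ be a cycle in $\R^n\setminus Y$ with linking number $1$ with $Y$. For large $k$ there is a $\Gamma_k$-invariant locally finite $d$-cycle $Z_k$, supported in $\{\sigma_k\leq\epsilon_k\}$ with $\epsilon_k\to0$, such that $\lk(\gamma,Z_k)>0$. If $d\geq2$, then $Z_k$ bounds an invariant locally finite chain $W_k$ on whose support $\sigma_k$ is bounded.
\end{lemma}

\begin{proof}
Identify $H$ with $\R^d$ and let $\phi:\R^d\to Y$ be the orbit map of $0$. Choose homomorphisms $\pi_k:\Z^d\to\Gamma_k$ converging pointwise to the inclusion $\Z^d\subset H$. Working skeleton by skeleton on the cube $I=[0,1]^d$, construct continuous $\pi_k$-equivariant maps $\phi_k:\R^d\to\R^n$ with $\phi_k(0)=0$ and $\phi_k\to\phi$ locally uniformly. Put
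\[ Z_k=\sum_{b\in\Gamma_k}b\,\phi_k(I). \]
This is the lift of a singular torus in $\R^n/\Gamma_k$, and it has the stated support. If $d\geq2$, the torus bounds a compact chain because $H_d(\R^n/\Gamma_k)=0$, and we let $W_k$ be the lift of that chain.

Write $\gamma=\partial u$, and let $\Sigma_k$ be the set of $b\in\Gamma_k$ for which $b\phi_k(I)$ meets $u$. It is non-empty for large $k$, and by (E) it lies in a fixed compact family. As $\G$ acts properly, there is $m$ such that the following holds for large $k$: if $b$ and $b\pi_k(v)$ lie in $\Sigma_k$ and $|v|_\infty\leq3m$, then $|v|_\infty\leq m$.

So $\Sigma_k$ splits into classes, each of the form $\Sigma_k\cap\{b\pi_k(v):|v|_\infty\leq2m\}$ with $b\in\Sigma_k$. The corresponding block of cubes is uniformly close to a box in $Y$ whose interior contains $Y\cap u$. This box has the orientation of $Y$, because $\G$ is abelian and so acts on $Y$ by translations of $H$. Thus each class contributes $1$ to the intersection number of $u$ with $Z_k$.
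\end{proof}

\begin{proposition}\label{prop:axial}
If $\Gamma$ is not thin, then it has an axial limit group.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:types} we may assume that $\Gamma_k\to\G$ with $\G$ flat. Apply Lemma \ref{lem:cycle} with $\gamma=y^+-y^-$, where $y^\pm$ lie on opposite sides of $\G(0)$. The local degree $w_k$ of the $n$-chain $W_k$ is invariant and is locally constant off $Z_k$. Also $w_k(y^+)\neq w_k(y^-)$. Hence the numbers $r_k=\sup\{\sigma_k(y):w_k(y)\neq0\}$ are finite and bounded away from $0$. Choose $y_k$ with $w_k(y_k)\neq0$ and $|y_k|=\sigma_k(y_k)\geq r_k/2$.

Rescale by $r_k$ and pass to limits $\G'$ and $y'$. Let $O$ be the component of $\R^n\setminus\G'(0)$ containing $y'$. A path in $O$ misses the rescaled $Z_k$ for large $k$, so $\sigma_{\G'}\leq1$ on $O$. Since $\sigma_{\G'}$ is unbounded, $\G'(0)$ separates $\R^n$, and therefore $\dim\G'\geq n-1$.

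Suppose that $\G'$ is flat, and let $\Delta$ be a lattice in it. Then the torus $\G'(0)/\Delta$ bounds the compact region $\ol O/\Delta$. This is impossible, since its inclusion in $\R^n/\Delta$ is a homotopy equivalence. So $\G'$ is axial.
\end{proof}

\section{Convergence in the thin case}

In this section $\Gamma$ is thin. We shall show that $\Psi$ continues backwards along all orbits on which its image has little volume. The obstruction at each scale lies near a single orbit, and such an orbit is removable in the limit.

\subsection{Removability}

Let $\Y$ consist of the empty set and all orbits of limit groups. This family is compact under local Hausdorff convergence and is invariant under translations and dilations. Its members have dimension at most $n-2$, so they are nowhere dense and have connected complements. Compactness gives two uniform statements.

\begin{enumerate}[(Y1)]
\item There is $c_1\in(0,1/4)$ such that, given $z$, $s$ and four members of $\Y$, some point $p$ with $s/2\leq|p-z|\leq s$ has distance at least $c_1s$ from all four.
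\item For each $t>0$ there is $M$ such that, for $Y\in\Y$, any two points of $\ol B(0,2)$ at distance at least $t$ from $Y$ are joined by a path of length less than $M-2$ whose distance from $Y$ exceeds $1/M$.
\end{enumerate}

\begin{lemma}\label{lem:remove}
If $Y\in\Y$, every quasiconformal embedding $\phi:\R^n\setminus Y\to\Sp^n$ extends to a quasiconformal homeomorphism of $\Sp^n$ with the same dilatation.
\end{lemma}

\begin{proof}
By (Y1), $Y$ is porous and so has measure zero. Given $x,x'\notin Y$, use (Y1) to choose points at distances about $2^{-i}|x-x'|$ from $x$, and likewise from $x'$, and join consecutive points using (Y2). The resulting path shows that $\R^n\setminus Y$ is a uniform domain; compare \cite{Vai88}. By Jones's extension theorem \cite{Jon81}, every function in $W^{1,n}(\R^n\setminus Y)$ therefore belongs to $W^{1,n}(\R^n)$.

After a M\"obius map, $\phi$ is bounded near $Y$. Being injective, it has finite $n$-energy there. So $\phi$ lies in $W^{1,n}_{\rm loc}$ across $Y$ and satisfies the distortion inequality almost everywhere. By Reshetnyak's theorem it extends to a continuous open map. This map is injective on a dense open set, hence injective. Finally, the point $\infty$ is removable.
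\end{proof}

We now fix a small $\lambda\in(0,1/4)$. If $\lambda^is/2\leq|p_i-z|\leq\lambda^is$ for $0\leq i\leq3$, then
\[ [p_0,p_1,p_2,p_3]:=\frac{|p_0-p_1|\,|p_2-p_3|}{|p_0-p_2|\,|p_1-p_3|}\leq64\lambda . \]
By (Q3) we may assume that every $K^4$-quasiconformal homeomorphism of $\Sp^n$ takes this cross-ratio to at most $1/10$. By (E) we may also assume the following for $b\in\Gamma$. If $|b(0)|\leq s$, $|p|\leq s$ and $\dist(p,\Gamma(0))\geq c_1s$, then
\begin{equation}\label{eq:lambda}
|b(p)|\leq s/\lambda\quad\text{and}\quad\dist(b(p),\Gamma(0))\geq c_1\lambda^2s .
\end{equation}

Call a point of $\ol B(z,2s)$ \emph{clear} if its distance from $Y\in\Y$ is at least $c_1\lambda^3s$. For large $M$, (Y2) shows that all clear points lie in one component of
\[ \{x\in B(z,Ms):\dist(x,Y)>s/M\}. \]
We denote this component by $G(Y,z,s)$.

\begin{lemma}\label{lem:four}
The constant $M$ can be fixed so that the following holds. Let $p_0,\dots,p_3$ be clear points with $\lambda^is/2\leq|p_i-z|\leq\lambda^is$. Let $\phi:G(Y,z,s)\to\R^n$ be a $K^4$-quasiconformal embedding, and put $d_i=|\phi(p_i)-\phi(p_{i+1})|$. Then $\min\{d_0,d_2\}\leq d_1/2$.
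\end{lemma}

\begin{proof}
If the inequality fails, the triangle inequality shows that the cross-ratio of the image points exceeds $1/9$. Suppose that this happens for arbitrarily large $M$, with $z=0$ and $s=1$. Along a subsequence the points converge, the sets $Y$ converge to some $Y'\in\Y$, and the domains exhaust $\R^n\setminus Y'$. By (Q2) the normalized maps converge to an embedding of $\R^n\setminus Y'$. Lemma \ref{lem:remove} now contradicts the choice of $\lambda$.
\end{proof}

\subsection{Continuation of $\Psi$}

For $z,z'\in P$ and a Borel set $X\subset\R^n$, put
\[ D(z,z')=\sup_{j\geq0}|\Psi g^j(z)-\Psi g^j(z')|,\qquad e(X)=|\Psi(P\cap\Gamma(X))|^{1/n}, \]
where $|\cdot|$ denotes volume in the second formula. Then $|h(z)-h(z')|\leq D(z,z')$. By (Q1),
\begin{equation}\label{eq:basic}
D(z,z')\leq C\,e(B(z,t))\quad\text{if }B(z,t)\subset P\text{ and }|z'-z|\leq t/2 .
\end{equation}

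Put $Q=M+3$. By (E) we can fix $\kappa\leq1/(2MQ)$ so small that, for all $z$, $s$ and $y,y'\in B(z,(M+1)s)$,
\begin{equation}\label{eq:kappa}
\Gamma(B(y,Q\kappa s))\cap B(y',Q\kappa s)\neq\emptyset\quad\Longrightarrow\quad\dist(y',\Gamma(y))\leq s/M .
\end{equation}

\begin{lemma}\label{lem:chain}
There is a constant $A_1$ with the following property. Let $\epsilon,\tau>0$. For $i$ in an interval of integers, let $s_i=\lambda^is$, $Y_i\in\Y$ and $G_i=G(Y_i,z,s_i)$. Suppose that every $y\in G_i$ satisfies
\[ e(B(y,\kappa s_i))\leq\epsilon,\qquad\text{and}\qquad B(y,\kappa s_i)\subset P\ \text{ if }h(y)\geq\tau . \]
If $h\geq\tau+A_1\epsilon$ at some point of $G=\bigcup_iG_i$, then $G\subset P$ and $G$ has $D$-diameter at most $A_1\epsilon$.
\end{lemma}

\begin{proof}
Any two points of $G_i$ are joined in $G_i$ by a chain with steps at most $\kappa s_i/2$ and with boundedly many points. So \eqref{eq:basic} gives a constant $A_0$ such that, if $h\geq\tau+A_0\epsilon$ at some point of $G_i$, then
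\begin{equation}\label{eq:level}
G_i\subset P\ \text{ and }\ G_i\text{ has $D$-diameter at most }A_0\epsilon .
\end{equation}

Put $A_1=7A_0$. Let $I$ be a maximal interval of indices that satisfy \eqref{eq:level} and include the index of the given point. By (Y1), choose $p_i$ with $s_i/2\leq|p_i-z|\leq s_i$ at distance at least $c_1s_i$ from those of $Y_{i-3},\dots,Y_i$ that exist. Then $G_i$ contains $p_i,\dots,p_{i+3}$.

Fix $j\geq0$ and put $d_i=|\Psi g^j(p_i)-\Psi g^j(p_{i+1})|$ for $i,i+1\in I$. Then $d_i\leq A_0\epsilon$, and Lemma \ref{lem:four} gives $\min\{d_i,d_{i+2}\}\leq d_{i+1}/2$. So once $d_{i+1}<2d_i$, every later term is at most half of the one before. It follows that $\sum d_i\leq4A_0\epsilon$.

Thus $\bigcup_{i\in I}G_i$ has $D$-diameter at most $6A_0\epsilon$, and $h\geq\tau+A_0\epsilon$ on it. Consecutive sets $G_i$ meet, so by maximality $I$ contains every index.
\end{proof}

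\begin{proposition}\label{prop:reg}
There is a constant $A$ such that $B(x,r)\subset P$ whenever $h(x)>A\,e(B(x,Qr))$.
\end{proposition}

\begin{proof}
Choose $A$ with $(1-2^{-1/n})A\geq C+2A_1$, where $C$ is the constant in \eqref{eq:basic}. Fix $\eta>0$ and a ball $\mathcal B$. It is enough to prove that
\begin{equation}\label{eq:ind}
B(x,Qr)\subset\mathcal B\ \text{ and }\ h(x)\geq\eta+A\,e(B(x,Qr))\quad\Longrightarrow\quad B(x,r)\subset P .
\end{equation}
This holds for small $r$, since $\{h\geq\eta\}\cap\ol{\mathcal B}$ is a compact subset of $P$ by Proposition \ref{prop:psi}(c). We assume it for all radii at most $r/2$ and prove it for $r$. Put $\epsilon=e(B(x,Qr))$ and $\tau=\eta+2^{-1/n}A\epsilon$.

Let $z\in B(x,r)$ and $s\leq r$. Call $y\in B(z,(M+1)s)$ \emph{heavy} if $e(B(y,Q\kappa s))>2^{-1/n}\epsilon$. All these balls lie in $B(x,Qr)$. A heavy point accounts for more than half of the volume $\epsilon^n$. Since $\Psi$ is injective, the $\Gamma$-saturations of the balls about any two heavy points meet. By \eqref{eq:kappa}, there is $Y(z,s)\in\Y$ such that all heavy points lie within $s/M$ of it. If $y$ is not heavy and $h(y)\geq\tau$, then $B(y,\kappa s)\subset P$ by the inductive hypothesis.

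So Lemma \ref{lem:chain} applies to $G_i=G(Y(x,\lambda^ir),x,\lambda^ir)$, $i\geq0$. For large $i$, \eqref{eq:basic} gives a point of $G_i$ with $h\geq h(x)-C\epsilon\geq\tau+2A_1\epsilon$. Hence $h\geq\tau+A_1\epsilon$ on $G_0$.

Now let $x'\in B(x,r)$. Apply the lemma to $G'_0=G(Y(x,r),x',r)$ and $G'_i=G(Y(x',\lambda^ir),x',\lambda^ir)$, $i\geq1$. The set $G_0'$ meets $G_0$, by (Y1). So $h\geq\tau\geq\eta$ on every $G'_i$. These sets shrink to $x'$, and Proposition \ref{prop:psi}(c) gives $x'\in P$.
\end{proof}

\begin{proposition}\label{prop:thin}
If $\Gamma$ is thin, then $\Lambda$ is a point.
\end{proposition}

\begin{proof}
Let $\epsilon>0$ satisfy $(2A+A_1)\epsilon<\dist(\Lambda,\partial N)$. Since $N$ has finite volume, $e(\{\sigma_\Gamma>R\})\leq\epsilon$ for some $R$. For $i\leq0$ put $s_i=\lambda^is$ and $G_i=G(\Gamma(0),0,s_i)$. If $y\in G_i$, the ball $B(y,Q\kappa s_i)$ has distance at least $s_i/(2M)$ from $\Gamma(0)$. By (E), we can fix $s$ so large that $\sigma_\Gamma>R$ on all these balls. Choose $p_i\in G_i$ with $|p_i|\leq s_i$ and $\dist(p_i,\Gamma(0))\geq c_1s_i$.

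Everything above applies, with the same constants and the same function $e$, to the map $\Psi g^k$ on $g^{-k}(P)$. Let $h$ and $D$ now refer to this map. By Proposition \ref{prop:psi}(b), for large $k$ we have $h(p_0)\geq(2A+A_1)\epsilon$ and $D(0,p_0)\leq\epsilon$. By Proposition \ref{prop:reg}, Lemma \ref{lem:chain} applies with $\tau=2A\epsilon$. So $\bigcup G_i$ has $D$-diameter at most $A_1\epsilon$.

Given $j\geq0$, choose $i$ with $s_i\geq|g^j(0)|$. Then $g^j(p_i)\in G_{i-1}$ by \eqref{eq:lambda}, and
\[ |x_{k+j}-x_k|\leq D(0,p_i)+D(g^j(p_i),p_i)+D(p_i,0)\leq(3A_1+2)\epsilon . \]
Hence $(x_k)$ is a Cauchy sequence.
\end{proof}

\section{Rotations and the remaining case}

\subsection{Persistence of a rotation}

We show that a slow rotation about a cycle keeps its angle through any number of scales, provided that enough iterates are available at each scale.

Put $C_1=2C_0$. For each $k$, let $a_k$ be an injective map defined near $0$ whose local iterates are $K$-quasiconformal. Let $Z_k$ be a locally finite integral $(n-2)$-cycle, and let $J_k\geq0$ be an integer. For $0\leq j\leq J_k$, put
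\[ a_{k,j}(x)=C_1^{-j}a_k(C_1^jx),\qquad Z_{k,j}=C_1^{-j}Z_k,\qquad L_{k,j}=2^{\min\{j,J_k-j\}}k^2 . \]
We make three hypotheses.

\begin{enumerate}[(H1)]
\item If $0\leq j_k\leq J_k$ and $i_k=O(L_{k,j_k})$, then the maps $a_{k,j_k}^{i_k}$ are defined on balls about $0$ whose radii tend to infinity. They move $0$ by $o(1)$, and for large $k$ they map $B(0,1)$ into $B(0,C_0)$.
\end{enumerate}

Given $(j_k)$, we can then pass to a subsequence along which the sets $\{a_{k,j_k}^i:|i|\leq2L_{k,j_k}\}$ converge to a compact set of homeomorphisms, and the supports of $Z_{k,j_k}$ converge to a closed set $X$. The closed group $E$ generated by the limit homeomorphisms is abelian, fixes $0$, and maps $B(0,1)$ into $\ol B(0,C_0)$. So it is a compact Lie group. We call $(E,X)$ a \emph{limit pair} for $(j_k)$.

\begin{enumerate}[(H1)]
\setcounter{enumi}{1}
\item For each limit pair, $X$ is fixed pointwise by all limits of $a_{k,j_k}^{i_k}$ with $|i_k|\leq k$. If $n\geq4$, it is fixed pointwise by $E$.
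\item There is a faithful circle action $(\rho_t)_{t\in\R/\Z}$ such that $a_k^{i_k}\to\rho_t$ whenever $|i_k|\leq k^2$ and $i_k/k\to t$ modulo $1$. One of its non-trivial orbits has non-zero linking number with $Z_k$ for large $k$.
\end{enumerate}

\begin{lemma}\label{lem:persist}
Under these hypotheses, let $(E,X)$ be a limit pair for $(J_k)$. Then $E$ is a circle, $X=\Fix(E)$, and each non-trivial orbit of $E$ has non-zero linking number with $Z_{k,J_k}$ for large $k$ in the subsequence.
\end{lemma}

\begin{proof}
By (T2) and equicontinuity, there is $\eta>0$ such that each non-trivial group $E$ as above has an orbit that meets $\ol B(0,1)$ and has distance at least $2\eta$ from $\Fix(E)$. We attach three numbers to each pair $(k,j)$, writing $a,Z,L$ for $a_{k,j},Z_{k,j},L_{k,j}$.

\begin{itemize}
\item $\tau_{k,j}$ is the least $i\geq1$ with $\|a^i\|\geq c_0$.
\item $\mu_{k,j}\geq0$ generates the group of linking numbers with $Z$ of the $1$-cycles in
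\[ O_{k,j}=\{x\in B(0,C_0+1):\dist(x,Z)>\eta\}. \]
\item Choose $y\in\ol B(0,1)$ maximizing $\min_{0\leq i\leq L}\dist(a^i(y),Z)$. Then choose $m\in[L/2,L]$ minimizing $|a^m(y)-y|$. Let $\Pi$ be the closed polygon with vertices $y,a(y),\dots,a^m(y)$. Put $\omega_{k,j}=|\lk(\Pi,Z)|/m$, or $\omega_{k,j}=0$ if $\Pi$ meets $Z$.
\end{itemize}

Call $j$ \emph{good} for $k$ if $\sqrt k\leq\tau_{k,j}\leq k$ and $\mu_{k,j}\neq0$. In Steps 1 and 2, $(E,X)$ is a limit pair for a sequence of good indices $j=j_k$, and we pass to further subsequences freely.

\emph{Step 1: the limit is a circle.} Every positive power of a limit of $a$ has norm at most $c_0$. So $a\to\operatorname{id}$, by (T2). The sets $\{a^i:0\leq i\leq\tau_{k,j}\}$ therefore converge to a non-trivial continuum. It generates a non-trivial torus $E_1\subset E$, which fixes $X$ by (H2).

For large $k$, the sets $O_{k,j}$ lie in a fixed compact polyhedron in $\R^n\setminus X$. Its first homology is finitely generated, so on it the linking number with $Z$ factors through $H_1(\R^n\setminus X)$ for large $k$. As $\mu_{k,j}\neq0$, we get $H_1(\R^n\setminus X)\neq0$. Thus Lemma \ref{lem:smith} applies to $E_1$.

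If $n=3$, then $X=\Fix(E_1)$ is a line. The group $E$ commutes with $E_1$, so it acts trivially on $H_1(\R^3\setminus X)$ and preserves the orientation of $X$. Being compact, it fixes $X$ pointwise. So Lemma \ref{lem:smith} applies to $E$ in every dimension. Some orbit lies in $O_{k,j}$, and hence $\mu_{k,j}$ is the absolute value of the linking number of any given non-trivial orbit with $Z$.

\emph{Step 2: the angle.} Parametrize $E$ as $(\rho'_t)_{t\in\R/\Z}$. For $0\leq i\leq2L$, the map $a^i$ is $o(1)$-close to some $\rho'_{t_i}$. We can take $t_i\in\R$ with $t_0=0$ and $t_{i+1}-t_i=o(1)$. Then $t_{i+i'}=t_i+t_{i'}+o(1)$ uniformly. Put $\theta=t_{2L}/(2L)$. Then
\[ t_i=i\theta+o(1)\qquad(0\leq i\leq2L). \]
Indeed, take the index $i$ at which $|t_i-i\theta|$ is largest, and double whichever of $i$ and $2L-i$ is at most $L$.

We have $\theta\to0$, while $k|\theta|$ is bounded below because $\tau_{k,j}\leq k$. The point $y$ stays away from $X$, where the action is free. So $m\theta$ is within $o(1)$ of an integer, and $\Pi$ closely follows an orbit that many times. Hence
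\begin{equation}\label{eq:omega}
\omega_{k,j}=\mu_{k,j}\big(|\theta|+o(1/L)\big).
\end{equation}

If $j<J_k$, then at index $j+1$ we see the same circle action, conjugated by a dilation, with the same $\theta$. So $\mu_{k,j+1}=\mu_{k,j}$, and \eqref{eq:omega} also holds for $\omega_{k,j+1}$. The sequence of good indices was arbitrary. Therefore, for all large $k$ and all good $j<J_k$,
\begin{equation}\label{eq:step}
\mu_{k,j+1}=\mu_{k,j},\qquad|\omega_{k,j+1}-\omega_{k,j}|\leq\mu_{k,j}/L_{k,j}.
\end{equation}

\emph{Step 3: all indices are good.} By (H2), (H3) and (T2), the index $0$ is good for large $k$, and $\omega_{k,0}/\mu_{k,0}=1/k+o(k^{-2})$. Let $j_k\leq J_k$ be maximal such that $0,\dots,j_k$ are good. Since $\sum_j1/L_{k,j}\leq4/k^2$, \eqref{eq:step} gives $k\,\omega_{k,j_k}/\mu_{k,j_k}\to1$. By \eqref{eq:omega}, $k|\theta|\to1$ for any limit pair for $(j_k)$.

Suppose that $j_k<J_k$ infinitely often. At index $j_k+1$, the first $k$ iterates make one full turn of the limit circle. By (T2), $\tau_{k,j_k+1}$ is then at most $k$ and at least a fixed multiple of $k$. Also $\mu_{k,j_k+1}\neq0$. So $j_k+1$ is good, a contradiction. Thus $J_k$ is good for large $k$, and Step 1 gives the conclusion.
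\end{proof}

\subsection{The case where $\Gamma$ is not thin}

\begin{proposition}\label{prop:thick}
If $\Gamma$ is not thin, then $n=3$ and $\Lambda$ is a point.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:axial} there are groups $\Gamma_k=S_k^{-1}\Gamma S_k$ converging to an axial group $\G$. Let $(\rho_t)$ be its circle; we may assume that it fixes $0$. By Lemma \ref{lem:smith}, a non-trivial orbit $\gamma$ of the circle links $\G(0)$ once. Let $Z_k$ be the $(n-2)$-cycles given by Lemma \ref{lem:cycle}. After passing to a subsequence and renumbering, we can choose $a_k\in\Gamma_k$ with
\begin{equation}\label{eq:ak}
|a_k^i-\rho_{i/k}|\leq1/k\ \text{ on }B(0,k),\quad\text{for }|i|\leq k^2 .
\end{equation}
Thus (H3) holds.

\emph{The case $n\geq4$.} Choose $J_k$ so large that $\sigma_k\leq C_1^{J_k}/k$ on the chain $W_k$ bounded by $Z_k$. By \eqref{eq:C0} and induction, $|a_k^i(0)|\leq C_0^p/k$ for $|i|\leq2^pk^2$. This gives (H1).

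For a limit pair $(E,X)$, let $\G'$ be a limit group at the same scales. Then $E\subset\G'$ fixes $0$, so it fixes the orbit $\G'(0)$ pointwise. This orbit contains $X$, which gives (H2).

At the scales $C_1^{J_k}$, a non-trivial orbit of $E$ avoids $\G'(0)$, so $\sigma_{\G'}$ is positive on it. It therefore misses the rescaled $W_k$ for large $k$, and does not link $Z_{k,J_k}$. This contradicts Lemma \ref{lem:persist}.

\emph{The case $n=3$.} Suppose that $\Lambda$ contains distinct points $w,w'$. We carry the rotation over to $f$ and follow it up to the scale at which $\Lambda$ becomes visible.

\emph{Step 1: choosing a place.} Fix $k$ for the moment, and write $a_k=S_k^{-1}g^\alpha S_k$. Let $\beta=\phi_k([0,1])$ be the path from the proof of Lemma \ref{lem:cycle}. For $l\geq l_0(k)$, the map $\psi_l=\Psi g^lS_k$ is defined on $B(0,k)$. Put
\[ y_l=\psi_l(0),\qquad t_l=\dist(y_l,\psi_l(\partial B(0,1))). \]
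Then $(y_l)$ is an orbit of $f$ with accumulation set $\Lambda$. Since $\psi_l$ omits $\Lambda$, we have $\dist(y_l,\Lambda)/t_l\to\infty$ as $k\to\infty$, uniformly in $l$. Choose $r_0=r_0(k)$ such that, for all large $l$, the maps $f^\nu$ with $|\nu|\leq|\alpha|k^2$ are defined on $B(y_l,r_0)$ and omit $y_{l_0}$ there.

Consider the chain $Z^m=\sum_{l=l_0}^m\psi_l(\beta)$. Its boundary is supported on a set $\mathcal E_m$ of points $y_l$ whose indices lie within a fixed distance of $l_0$ or of $m$. Let $m\to\infty$ along a sequence with $y_m\to w'$. Choose $v_m$ in the support of $Z^m$ minimizing $\dist(v,\Lambda)/\dist(v,\mathcal E_m)$. The minimum tends to $0$, because $Z^m$ approaches $w$ and $\mathcal E_m$ does not.

Put $d=\dist(v_m,\Lambda)$ and choose $l$ with $v_m\in\psi_l(\beta)$. Then $d\to0$ and $l\to\infty$. Also $m-l\to\infty$, since otherwise $\dist(v_m,\mathcal E_m)=O(t_l)=O(d)$. So we can fix $m$ so large, in terms of $k$, that $d\leq r_0/k$, that $\mathcal E_m$ misses $B(y_l,kd)$, and that
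\begin{equation}\label{eq:away}
\dist(v,\Lambda)\geq d/2\quad\text{for all }v\in Z^m\cap B(y_l,kd).
\end{equation}
We also require $l-l_0$ and $m-l$ to exceed $|\nu|$ whenever $S_k^{-1}g^\nu S_k$ lies in the finite set $\Sigma_k$ of Lemma \ref{lem:cycle}.

Close $Z^m$ up to a cycle by paths outside $B(y_l,kd)$. We apply Lemma \ref{lem:persist} to this cycle and to the map $f^\alpha$, in the coordinate $(x-y_l)/t_l$. The integer $J=J_k$ is defined by $C_1^Jt_l\leq d<C_1^{J+1}t_l$.

\emph{Step 2: the hypotheses.} Along a subsequence of $k$, the maps $(\psi_l-y_l)/t_l$ converge to a quasiconformal homeomorphism $\psi$ of $\R^3$. By \eqref{eq:ak}, (H3) holds for the action $\psi\rho_t\psi^{-1}$. The linking number is unchanged, because $\Psi$ is injective and $Z^m$ includes all the terms coming from $\Sigma_k$.

For (H1), choose $\epsilon_k\to0$ with $|f^{\alpha i}(y_l)-y_l|\leq\epsilon_kt_l$ for $|i|\leq k^2$. We claim the following for every $p\geq0$ with $C_1^{2p+1}t_l\leq r_0$. The maps $f^\nu$ with $|\nu|\leq2^p|\alpha|k^2$ are defined on $B(y_l,C_1^{-p}r_0)$ and omit $y_{l_0}$ there, and
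\[ |f^{\alpha i}(y_l)-y_l|\leq C_1^p\epsilon_kt_l\qquad(|i|\leq2^pk^2). \]
Indeed, given the claim for $p$, Lemma \ref{lem:nc} shows that these $f^{\alpha i}$ map $\ol B(y_l,r)$ into $B(y_l,C_0r)$ for $C_1^p\epsilon_kt_l\leq r\leq C_1^{-p}r_0/2$. Composing two maps gives the claim for $p+1$.

Now take $p=\min\{j,J-j\}+O(1)$, which is allowed because $d\leq r_0/k$. Measured in units of $C_1^jt_l$, the domain has radius at least a fixed multiple of $k$, and $y_l$ moves by $O(\epsilon_k)$. With Lemma \ref{lem:nc}, this gives (H1).

For (H2), let $s=C_1^jt_l$, fix $R$, and let $v\in\psi_{l'}(\beta)\cap B(y_l,Rs)$. We claim that $t_{l'}=O(s)$. If $t_{l'}\geq Rs$, then $y_l\in\psi_{l'}(B(0,C))$ for a constant $C$. So $S_k^{-1}g^{l-l'}S_k$ moves $0$ by at most $C$, and (E) gives $t_{l'}=O(t_l)$. This proves the claim. The paths $\beta$ converge to a subset of the fixed set of $(\rho_t)$. Hence \eqref{eq:ak} gives $|f^{\alpha i}(v)-v|=o(t_{l'})=o(s)$ for $|i|\leq k$, which is (H2).

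\emph{Step 3: the contradiction.} Let $(E,X)$ be a limit pair at the scales $C_1^Jt_l$, which are comparable to $d$. Along a subsequence, the rescaled points of $\Lambda$ nearest to $v_m$ converge to a point $p_\infty$. Since $f$ fixes $\Lambda$ pointwise, $p_\infty\in\Fix(E)$. By \eqref{eq:away}, $p_\infty\notin X$. This contradicts Lemma \ref{lem:persist}.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:local}]
If $\Lambda$ contains a sink, it is a point. Otherwise it is a point by Propositions \ref{prop:thin} and \ref{prop:thick}. Since $\diam f^k(S)\to0$ for compact $S\subset U$, the convergence is locally uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n=2$, the map is quasiconformally conjugate to a rational map \cite{Hin96}, and the result is classical. Let $n\geq3$. We use the classification \cite[Proposition 4.9]{HMM}, in the form stated in \cite[Theorem 2.12]{OP}. Either $U$ is a rotation domain, or the iterates converge to a point of $U$, or every limit function of the iterates is a constant in $\partial U$. In the last case Theorem \ref{thm:local} applies with $\Omega=\Sp^n$.
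\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fatou}]
Here $\Lambda$ lies in the Julia set, so it contains no sink and Section 3 applies. The iterates are bounded on $V$, so $V\subset U$. Each compact subset of $U$ is mapped into $V$ by a high iterate. Therefore $g^{-k}\Phi f^k$ extends $\Phi$ to a $K^3$-quasiregular map on $U$ with $\Phi f=g\Phi$. Since $f(U)=U$, the image is invariant under $g^{-1}$. By Proposition \ref{prop:psi} it is all of $\R^n$.
\end{proof}

\section{Self-maps that do not extend}

The orbit in Theorem \ref{thm:local} must be relatively compact in $\Omega$. To see this, take a smooth embedded ray in $\R^n$ that spirals onto a circle. A tube about it, whose radius is small enough and tends slowly to $0$ relative to its own size, is a quasiconformal image of a half-infinite cylinder. Translation of the cylinder becomes a uniformly quasiconformal map of the tube into itself, and every orbit accumulates on the whole circle.

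For self-maps, the ball in \cite[Theorem 1.2]{Fle26} can nevertheless be replaced by a much more general domain. The proof is short: it combines Fletcher's Schwarz-Pick Lemma with Karlsson's arguments for non-expanding maps \cite{Kar01} and Floyd boundaries \cite{Kar03}. We write $k_U$ for the quasihyperbolic metric.

\begin{proposition}
Let $U\subset\R^n$ be a bounded domain with uniformly perfect boundary. Suppose that $\dist(x,\partial U)\leq\varphi(k_U(o,x))$ for some $o\in U$ and some decreasing integrable function $\varphi$, as holds in John domains and H\"older domains. If $f:U\to U$ is uniformly quasiregular, then either all orbits are relatively compact, or $f^k$ converges locally uniformly to a point of $\partial U$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.1 and Lemma 2.1]{Fle26}, $f$ is non-expanding for a metric $d_G$ that is comparable to the modulus metric and satisfies
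\[ d_G(x,y)\geq c\log\big(1+|x-y|/\dist(x,\partial U)\big). \]
This metric is proper. By Ca\l ka's theorem \cite[Theorem 5.6]{Cal84}, either all orbits are relatively compact or all tend to $\partial U$. Assume the latter.

Fix $r>0$ so small that $d_G(x,y)\leq r$ implies $|x-y|\leq\dist(x,\partial U)/2$. Let $d(x,y)$ be the least number of steps of $d_G$-size at most $r$ that lead from $x$ to $y$. Then $f$ is non-expanding for $d$, and $k_U\leq d\leq C(k_U+1)$.

Take a shortest chain from $x$ to $y$, and let $R$ be its $d$-distance from $o$. Number its points $z_i$ so that $d(o,z_0)=R$. Then $d(o,z_i)\geq\max\{R,|i|/2\}$, so for large $R$
\[ |x-y|\leq\sum_i\varphi\big(\max\{R,|i|/2\}/C-1\big). \]
The sum tends to $0$ as $R\to\infty$. Hence $|x-y|\geq\epsilon$ implies $d(x,y)\geq d(o,x)+d(o,y)-R(\epsilon)$.

Put $x_k=f^k(o)$. For infinitely many $m$ we have $d(o,x_m)\geq d(o,x_i)$ for all $i\leq m$. For such $m$ and $k\leq m$,
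\[ d(x_k,x_m)\leq d(o,x_{m-k})\leq d(o,x_m). \]
So $|x_k-x_m|<\epsilon$ as soon as $d(o,x_k)>R(\epsilon)$, and $(x_k)$ converges. The images of a compact set stay within a bounded $d$-distance of $x_k$, so they converge to the same point.
\end{proof}

\section{Open questions}

\begin{enumerate}[1.]
\item Martin \cite{Mar02} asked whether a non-degenerate continuum of fixed points can meet the Julia set; see also \cite[Section 10]{Fle26}. Theorem \ref{thm:main} shows that no such continuum is the accumulation set of a stable component. We do not settle the general question, since our proof needs the wandering ball that gives \eqref{eq:sum}.
\item Is $f$ quasiconformally conjugate, on a full neighbourhood of its boundary fixed point, to the map $g$ near $\infty$? For $n\geq3$ this would mean that every such fixed point has just one attracting petal.
\end{enumerate}

\end{document}
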